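\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The critical angle for backward uniqueness]{The Critical Angle for Backward Uniqueness\\ with Time-Analytic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_tu+\Delta u=b\cdot\nabla u+cu$ in a cone of opening $\theta$, with $u(x,0)=0$, at most Gaussian growth, and no boundary condition. The threshold for $u\equiv0$ was conjectured to be $\theta=90^\circ$. We prove that $u\equiv0$ for every $\theta>90^\circ$ when $b,c$ are bounded and measurable in $x$ and analytic in $t$. This holds for plane sectors, for wedges in every dimension, and for circular cones with axisymmetric coefficients. Conversely, every plane equation with bounded time-independent coefficients has a nonzero bounded solution when $\theta<90^\circ$. Hence the critical angle of each autonomous equation in the plane is exactly $90^\circ$. The main tool is a Carleman inequality whose weight depends on the complex time frequency.
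\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\R^n$ be a domain, and let $b,c$ be real, bounded and measurable. We consider solutions $u\in W^{2,1}_{2,\rm loc}(U\times[0,T))$ of
\begin{equation}\label{eq}
\partial_tu+\Delta u=b(x,t)\cdot\nabla u+c(x,t)u\quad\hbox{in }U\times(0,T),\qquad u(\cdot,0)=0 .
\end{equation}
Time is reversed here, so $t=0$ is the final time of a diffusion. Backward uniqueness (BU) means that every solution of at most Gaussian growth is zero. Nothing is prescribed on $\partial U$, so (BU) says that no boundary control can drive a nonzero state to rest.

Escauriaza, Seregin and \v Sver\'ak proved (BU) outside a ball and in a half space, and used it in their regularity theorem for the Navier--Stokes equations \cite{ESS,ESS2,ESS3}. For the cone
$$\mathcal C_\theta=\{x=(x_1,x'):\ x_1>|x|\cos\tfrac\theta2\},$$
Escauriaza showed that (BU) fails for the heat equation when $\theta<\pi/2$ (see \cite{LS}). Li and \v Sver\'ak \cite{LS} conjectured that

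\smallskip
\emph{the critical opening for (BU) is $\pi/2$.}
\smallskip

\noindent They proved (BU) above about $109.5^\circ$. Wu and Wang \cite{WW} reached $99^\circ$, and R\"uland \cite{Ru} reached about $95^\circ$ in the plane.

Two earlier statements reach the right angle. Gurarii and Matsaev \cite{GM} announced that it is critical when $b=c=0$, but according to \cite{Er,LS} their proof was not published. R\"uland \cite[Proposition 1.3]{Ru} treated all $\theta>\pi/2$ in the plane for time-independent coefficients, assuming that $b$ decays and that $u$ vanishes at \emph{both} ends of the time interval. This last assumption reduces the problem to an elliptic one.

We reach the conjectured angle under the following condition, which all bounded time-independent coefficients satisfy.

\smallskip
{\bf (A)} For some $\rho,M>0$, the coefficients extend holomorphically in $t$ to the complex $2\rho$-neighborhood of $[0,T]$, and $|b|+|c|\le M$ there for all $x\in U$.
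\smallskip

Let $\cS_\theta\subset\R^2$ be the plane cone. For the wedge $U=\cS_\theta\times\R^{n-2}$ put $\hat x=(x_1,x_2)$. For $U=\mathcal C_\theta$, $n\ge3$, put $\hat x=(x_1,|x'|)$. Our main result is the following.

\begin{Theorem}\label{thm}
Let $\pi/2<\theta<\pi$ and assume {\rm(A)}. Suppose that either
\begin{itemize}
\item[(a)] $n\ge2$ and $U=\cS_\theta\times\R^{n-2}$; or
\item[(b)] $n\geq3$, $U=\mathcal C_\theta$, and $b(Ox,t)=Ob(x,t)$, $c(Ox,t)=c(x,t)$ for all orthogonal maps $O$ fixing $e_1$.
\end{itemize}
If $u$ solves \eqref{eq} and $|u(x,t)|\le Me^{M|\hat x|^2}$, then $u\equiv0$.
\end{Theorem}

In the plane, no choice of autonomous coefficients lowers the angle.

\begin{Theorem}\label{thm2}
Let $n=2$, $0<\theta<\pi/2$, and let $b,c\in L^\infty(\cS_\theta)$ be independent of $t$. Then \eqref{eq} has a nonzero bounded solution in $\cS_\theta\times(0,T)$.
\end{Theorem}

Theorem \ref{thm} rests on a Carleman inequality for functions of $(y,\lambda)\in\R^n\times\C$. Here $\lambda=\mu+i\tau$ will be the variable dual to time. The operators $\nabla,\Delta$ act in $y$, while $D,D^2$ denote derivatives in all variables. The dot product is bilinear. We write
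$$D^2f[V]=\sum_{j,k} f_{jk}V_j\overline{V_k},\qquad |f|_N=|f|+N^{-1}|\nabla f| .$$
Given $\kappa\ge0$, a real function $\Phi$ and a point $(y,\lambda)$, put $p=\nabla\Phi(y,\lambda)$ and
$$\Sigma=\{\eta=p+i\xi:\ \xi\in\R^n,\ 2p\cdot\xi=-\kappa\tau,\ |\xi|^2\le|p|^2+\kappa\mu\}.$$
We call $\Phi$ \emph{$\kappa$-admissible} at this point if for every $\eta\in\Sigma$ there is $\beta\in\C$ with
\begin{equation}\label{adm}
\mathcal Q(\eta,\beta):=D^2\Phi[(\eta,\beta,i\beta)]+\kappa\Re\beta>0 .
\end{equation}
Since $\Sigma$ is compact, this condition survives small changes of $D^2\Phi$.

\begin{Proposition}\label{carl}
Let $\Phi$ be a real quadratic polynomial that is $\kappa_0$-admissible at $Z_0$. There are $r,C>0$ such that
\begin{equation}\label{CI}
\begin{split}
\big\|e^{N\Phi}|w|_N\big\|_{2}\le C\sqrt N\Big(&\big\|e^{N\Phi}(N^{-2}\Delta+\kappa\lambda+\kappa'N^{-1}\partial_\mu)w\big\|_2\\
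&+\big\|e^{N\Phi}|N^{-1}(\partial_\mu+i\partial_\tau)w|_N\big\|_2\Big)
\end{split}
\end{equation}
for all $N\ge C$, all real $\kappa,\kappa'$ with $|\kappa-\kappa_0|+|\kappa'|<r$, and all $w\in H^2$ supported in $B_r(Z_0)$.
\end{Proposition}

The angle enters through the weights. For $A>0$, $y\in\cS_{\pi/2}$ and $\mu>0$, let
$$\Phi^0_A(y,\lambda)=\sqrt{2A\mu(y_1^2-y_2^2)} .$$

\begin{Proposition}\label{weight}
{\rm(i)} If $A\le1$, then $\Phi^0_A$ is $1$-admissible at every point.

{\rm(ii)} There are functions $\Phi_A(y,\lambda)$ on the same set, smooth in $(A,y,\lambda)$, even in $y_2$, and increasing to $+\infty$ as $A\to\infty$, such that
$$0\le\Phi_A\le\Phi_A^0,\qquad \Phi_A(ky,l^2\lambda)=kl\,\Phi_A(y,\lambda)\quad(k,l>0),$$
and $\Phi_A$ is $1$-admissible at every point where $\Phi_A\ge\Phi_1^0$.
\end{Proposition}

\begin{Remark}\rm
The weights of \cite{LS,Ru,WW} are functions of $(x,t)$, so they must be pseudoconvex at all time frequencies simultaneously. Ours are lowered where $|\tau|/\mu$ is large, and (A) is what permits this.

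Several tools are borrowed. The commutator method is H\"ormander's \cite{Ho}, and the relaxed limit \eqref{Psi} is modeled on Barles--Perthame \cite{BP}. Gaussian smoothing in time for partially analytic coefficients goes back to Tataru \cite{Ta}. For the iteration of low-frequency estimates and an anisotropic version, see \cite{LL,FLL}. Section 5 uses Tychonoff's series \cite{Ty}.
\end{Remark}

Section 2 deduces Theorem \ref{thm} from the two propositions, which are proved in Sections 3 and 4. Section 5 proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm}}

We use two known facts about $|\partial_tu+\Delta u|\le M(|u|+|\nabla u|)$.
\begin{itemize}
\item If it holds in $B_R(x)\times(0,T)$, $R>2$, and $u(\cdot,0)=0$, then $|u(x,t)|\le Ce^{-\beta_0R^2/t}\sup|u|$ for $t<T_0$. The positive constants $C,\beta_0,T_0$ depend only on $n,M,T$ \cite[Lemma 2.2]{LS}.
\item A solution that vanishes in $U'\times(0,t_1)$, where $U'\subset U$ is open and nonempty, vanishes in $U\times(0,t_1)$ \cite[Theorem 4.1]{ESS2}.
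\end{itemize}
It suffices to find such $U'$ and $t_1>0$, because the argument can be restarted at the last time up to which $u$ vanishes.

In case (b) we may assume $u=f(\hat x,t)Y(x'/|x'|)$ with $Y$ a spherical harmonic. Indeed, the projection of $u$ onto $Y$ is a weighted integral of rotations of $u$, and so is again a solution of Gaussian growth.

Decrease $\theta$ slightly and move the vertex along the axis into $U$. Points of the new domain have distance at least a constant times $|\hat x|$ from the old boundary. By the first fact and interior gradient estimates, after multiplying $u$ by a constant we have
\begin{equation}\label{gauss}
|u|+|\nabla u|\le e^{-c_0|\hat x|^2/t}\quad\hbox{in }U\times(0,T_1]
\end{equation}
for some $c_0>0$ and $0<T_1<\min(T,\rho/3)$. From now on we set $u=0$ for $t\notin[0,T_1]$.

For $R\ge1$ and $N,\delta>0$ define
\begin{equation}\label{w}
w(y,\lambda)=\int_\R e^{-N(\lambda s+\gamma s^2)}u(Ry,t_0+\delta s)\,ds,\qquad W=|w|_N,\qquad\kappa=\frac{R^2}{N\delta}.
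\end{equation}
We consider two limit processes.
\begin{itemize}
\item[(L)] Here $\gamma=t_0=0$ and $\kappa=1$, while $R\to\infty$ and $\delta\to0$ independently. Put $\kappa_0=1$ and $\Lambda=\{\mu>0\}$.
\item[(G)] Here $\gamma=1$, and the parameters run through a sequence with $|t_0|\le T_1/2$, $\delta\to0$ and $\kappa\to0$. Put $\kappa_0=0$ and $\Lambda=\C$.
\end{itemize}
In both cases $N\to\infty$ and $R/N=\sqrt{\kappa\delta/N}=o(N^{-1/2})$.

Let $E\subset\cS_\theta\times\Lambda$. In case (a) write $y=(\hat y,y'')$, and let $\|W\|_E$ be the supremum over $a\in\R^{n-2}$ of the $L^2$ norms on $\{(\hat y,\lambda)\in E,\ |y''-a|<1\}$. In case (b) let it be the $L^2$ norm on the set where $(y_1,\pm|y'|,\lambda)\in E$ for some sign. We use the same notation for functions of $y$ alone. Define
\begin{equation}\label{Psi}
\Psi(z)=\lim_{r\to0}\ \liminf\Big(-\frac1N\log\|W\|_{B_r(z)}\Big),\qquad z\in\cS_\theta\times\Lambda,
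\end{equation}
where the lower limit is taken along (L) or (G).

The function $\Psi$ is lower semicontinuous, with values in $(-\infty,+\infty]$. If $\Phi$ is continuous and $\Psi>\Phi$ on a compact set $E$, a finite covering gives $\|e^{N\Phi}W\|_E\to0$. Since $w$ is holomorphic in $\lambda$, the mean value inequality also gives, for compact $E_1,E_2$,
\begin{equation}\label{sup}
\Psi>k\hbox{ on }E_1\times E_2\quad\Longrightarrow\quad\sup_{\lambda\in E_2}\|W(\cdot,\lambda)\|_{E_1}=o(e^{-kN}).
\end{equation}

\begin{Lemma}\label{touch}
Let $\Phi$ be smooth and $\kappa_0$-admissible at $z_0\in\cS_\theta\times\Lambda$. If $z_0$ lies on $\{y_2=0\}$, assume that $\Phi$ is even in $y_2$. Then $\Psi-\Phi$ does not have a finite local minimum at $z_0$.
\end{Lemma}

\emph{Proof.} Integration by parts in \eqref{w} gives
$$(N^{-2}\Delta+\kappa\lambda-2\gamma\kappa N^{-1}\partial_\mu)w=\mathcal R .$$
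Here $\mathcal R$ is $R^2N^{-2}$ times the transform \eqref{w} of $b\cdot\nabla u+cu$, minus the boundary term $\kappa N^{-1}e^{-N(\lambda s_1+\gamma s_1^2)}u(Ry,T_1)$, where $s_1=(T_1-t_0)/\delta$. As $s_1\to\infty$, the boundary term is $O(e^{-kN})$ for every $k$, locally uniformly in $\lambda\in\Lambda$.

Let $d\pi(\zeta)=\frac\rho{2\pi}e^{-\rho|\zeta|}\,d|\zeta|\,d\arg\zeta$, a probability measure on $\C$. Cauchy's formula can be written as
$$c(x,t_0+t)=\int c\big(x,t_0+\rho\bar\zeta/|\zeta|\big)\,e^{t\zeta}\,d\pi(\zeta),\qquad|t|\le\rho/2,$$
and likewise for $b$. In \eqref{w}, the factor $e^{\delta s\zeta}$ replaces $\lambda$ by $\lambda-\delta\zeta/N$. Moreover $W(y,\lambda-\delta\zeta/N)\le e^{CN+\rho|\zeta|/2}$. Since $\delta\to0$, we obtain for all fixed $r,k>0$
\begin{equation}\label{err}
|\mathcal R(y,\lambda)|\le\frac{CR}N\int_{|\zeta|<rN/\delta}W(y,\lambda-\delta\zeta/N)\,d\pi(\zeta)+O(e^{-kN}).
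\end{equation}

Suppose the minimum exists. Replace $\Phi$ by its second order Taylor polynomial minus $2\epsilon|z-z_0|^2$, plus a constant. For small $\epsilon$ it is still admissible, and
$$\Psi(z_0)=\Phi(z_0),\qquad\Psi\ge\Phi+\epsilon|z-z_0|^2\quad\hbox{near }z_0 .$$
We lift $\Phi$ to a weight $\tilde\Phi$, admissible at a point $Z_0$ over $z_0$, as follows.
\begin{itemize}
\item In case (a), take $\tilde\Phi=\Phi-\epsilon|y''-a|^2$ and $y''=a$ at $Z_0$. All bounds below are uniform in $a$.
\item In case (b) on the axis, replace $y_2^2$ by $|y'|^2$ in $\Phi$. Condition \eqref{adm} for $(\xi_1,\xi')$ is then the plane condition for $(\xi_1,|\xi'|)$.
\item In case (b) off the axis, keep $\Phi$ and work in the plane with the coefficient of $Y$ in $w$. Its equation has additional terms of size $O(N^{-1})W$. They are absorbed in the same way as \eqref{err}.
\end{itemize}

Take balls centered at $Z_0$, with $r$ small, and put $\sigma=\epsilon r^2/2$. The covering argument shows that the $L^2$ norm of $e^{N\tilde\Phi}W$ on $B_{4r}\setminus B_r$ is $O(e^{-\sigma N})$. Apply \eqref{CI} to $\chi w$, where $\chi\in C_0^\infty(B_{3r})$ equals $1$ on $B_{2r}$. The terms with derivatives of $\chi$ are $O(e^{-\sigma N})$. The shift in \eqref{err} changes $e^{N\tilde\Phi}$ by a factor at most $e^{C\delta|\zeta|}$, whose $\pi$-integral is bounded. Hence
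$$\|e^{N\tilde\Phi}W\|_{L^2(B_{2r})}\le o(1)\|e^{N\tilde\Phi}W\|_{L^2(B_{4r})}+C\sqrt Ne^{-\sigma N}.$$
After absorption, the left side is $O(\sqrt Ne^{-\sigma N})$. Thus $\Psi(z_0)\ge\Phi(z_0)+\sigma$, a contradiction. \qed

\begin{Lemma}\label{inf}
For the process {\rm(L)}, $\Psi\equiv+\infty$.
\end{Lemma}

\emph{Proof.} {\bf Step 1. First bounds.} Estimate \eqref{gauss} and the substitution $(R,\delta)\mapsto(kR,k\delta/l)$ give
\begin{equation}\label{hom}
\Psi\ge2\sqrt{c_0\mu}\,|y|,\qquad\Psi(ky,l^2\lambda)=kl\,\Psi(y,\lambda).
\end{equation}
Let $I$ be the closed unit arc of $\overline{\cS_{\pi/2}}$. Choose $\chi\in C_0^\infty(\cS_\theta)$, even in $y_2$, with $0\le\chi\le1$ and $\chi=1$ on $I$. For $\lambda_0\in\Lambda$ with $|\lambda_0|=1$ and $|\tau_0|\ge\frac12$, let $\Phi=\epsilon\chi(y)-k|\lambda-\lambda_0|^2$ with $k$ large.

If $\Psi-\Phi$ is negative somewhere, it has a minimum at a point with $|\lambda-\lambda_0|\le\frac14$. A nonempty $\Sigma$ requires $|\tau|\le2|p|\sqrt{|p|^2+\mu}$. So $\Sigma$ is empty at that point when $\epsilon=\epsilon(\chi)$ is small, contrary to Lemma \ref{touch}. Thus $\Psi\ge\Phi$, and by scaling
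\begin{equation}\label{agmon}
\Psi(y,1+i\tau)\ge\epsilon|\tau|^{1/2}\qquad(y\in I,\ |\tau|\ge1).
\end{equation}

{\bf Step 2. The right-angled sector.} Take either family of Proposition \ref{weight}, extended continuously by zero to $\partial\cS_{\pi/2}$. By \eqref{hom} it lies below $\Psi$ for small $A$. Let $A_*$ be the supremum of such $A$.

Suppose $A_*<\infty$. On $I\times\{\mu=1\}$ the weights are at most $\sqrt{2A}$. By \eqref{agmon} and lower semicontinuity, the weight with $A=A_*$ touches $\Psi$ from below at a point of this set. Since $\Psi>0$, this point lies over the open sector. By homogeneity it is a local minimum of the difference in all variables. So the weight is not admissible there.

For the family $\Phi_A^0$ this gives $A_*>1$, whence $\Psi\ge\Phi_1^0$. For the family $\Phi_A$, a touching point would then satisfy $\Phi_{A_*}=\Psi\ge\Phi^0_1$, and $\Phi_{A_*}$ would be admissible there. Therefore $A_*=\infty$, and $\Psi=\infty$ on $\cS_{\pi/2}\times\Lambda$.

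{\bf Step 3. The whole sector.} Suppose $\Psi=\infty$ on $B_\epsilon(y_0)\times\Lambda$, and let $\overline{B_r(y_0)}\subset\cS_\theta\setminus\{y_2=0\}$. On this disc put
$$\psi=r^2-|y-y_0|^2,\qquad\Phi=A(e^{k\psi}-1)-A^2|\lambda-\lambda_0|^2,\qquad k=2\epsilon^{-2}.$$
Let $A$ be large. If $\Psi-\Phi$ is negative somewhere, it has an interior minimum with $|y-y_0|\ge\epsilon$ and $\lambda$ near $\lambda_0$. There $|\eta|^2\le3|p|^2$ on $\Sigma$, and
$$\mathcal Q(\eta,0)=Ake^{k\psi}\big(k|\nabla\psi\cdot\eta|^2-2|\eta|^2\big)\ge Ake^{k\psi}(8-6)|p|^2>0 .$$
This contradicts Lemma \ref{touch}. Letting $A\to\infty$ gives $\Psi=\infty$ on $B_r(y_0)\times\Lambda$. Chains of discs finish the proof. \qed

\medskip
It remains to carry this smallness from infinity to a fixed region, with a summable loss of time. Identify $\R^2$ with $\C$. Fix $\theta_1\in(\pi/2,\theta)$, $\alpha=\pi/\theta_1\in(1,2)$ and $q\in(1,2/\alpha)$. On $\cS_{\theta_1}-1$ let $h(y)=\Re(y+1)^\alpha$. Choose $\sigma>0$ so large that $\{h\ge\sigma\}\subset\cS_\theta$, and put $\varphi=(h-\sigma)^q$ on this set.

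The function $\varphi(y)-|\lambda|^2$ is $0$-admissible where $h>\sigma$, with $\beta=0$. Indeed, $\xi\perp p$ and $|\xi|\le|p|$ on $\Sigma$, so
$$D^2h[\eta]=\alpha(\alpha-1)|y+1|^{-2}h\,(|p|^2-|\xi|^2)\ge0,$$
and $q>1$ adds a positive multiple of $|\nabla h\cdot\eta|^2>0$.

Since $\alpha>1$, $h$ tends to infinity at infinity in $\overline{\cS_{\theta_1}}$. So for some $r_0$, the arc $\overline{\cS_{\theta_1}}\cap\{|y|=r_0\}$ has a bounded symmetric open neighborhood $\Gamma$ with $\varphi>2$ on $\overline\Gamma$. As $\alpha q<2$, we can fix $K\ge4$ such that $\Omega=\{h>\sigma,\ |y|<Kr_0\}$ satisfies
\begin{equation}\label{geo}
\overline\Gamma\subset\Omega,\qquad\overline\Omega\cap\{|y|=Kr_0\}\subset K\Gamma,\qquad\varphi\le K^2/2\ \hbox{ on }\overline\Omega .
\end{equation}

Let $u_L$ be the convolution of $u$ in time with $\sqrt{L/\pi}\,e^{-Lt^2}$. It is entire in $t$. For given $\kappa$, let $\mathcal H(R,\delta,t_*)$ be the statement
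$$\big\|(|u_L|+|\nabla u_L|)(R\,\cdot,t)\big\|_\Gamma\le e^{-N}\ \hbox{ for all }t\le t_*,\qquad N=\frac{R^2}{\kappa\delta},\quad L=\frac N{\delta^2}.$$

\begin{Lemma}\label{step}
There is $\kappa>0$ such that, for $R\ge1$, $\delta\le\kappa$ and $t_*\le T_1/2$,
$$\mathcal H(KR,2\delta,t_*)\ \Longrightarrow\ \mathcal H(R,\delta,t_*-2K\delta).$$
\end{Lemma}

\emph{Proof.} Otherwise there is a sequence with $\delta\le\kappa\to0$ for which the hypothesis holds and the conclusion fails at some $t_0\le t_*-2K\delta$. For $t<-2\delta$ we have $|u_L|+|\nabla u_L|\le e^{-4N}$. Hence eventually $t_0\ge-2\delta$, and the sequence is of type (G). We have
$$w(y,\lambda)=\sqrt{\pi/N}\,e^{N\lambda^2/4}\,u_L(Ry,t_0-\delta\lambda/2).$$
By \eqref{gauss}, $\Psi\ge-|\lambda|^2/4$ everywhere.

The hypothesis concerns the parameters $K^2N/2$ and $L_1=K^2L/8\ge2L$. Write $u_L=(u_{L_1})_{L_2}$, where $L_2^{-1}=L^{-1}-L_1^{-1}$, so that $L\le L_2\le2L$. Split the outer convolution at time $t_*$. For $|\lambda|<2K$ this gives
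$$\|W(\cdot,\lambda)\|_{K\Gamma}\le Ce^{N(\mu^2-\tau^2)/4}\,e^{N\tau^2/2}\big(e^{-K^2N/2}+e^{-K^2N}\big).$$
Thus $\Psi\ge K^2/2-|\lambda|^2/4$ on $K\Gamma\times\{|\lambda|<2K\}$.

By these two bounds and \eqref{geo}, $\Psi\ge\varphi-|\lambda|^2$ on the boundary of $\Omega\times\{|\lambda|<K\}$. By Lemma \ref{touch} the same holds inside. Hence $\Psi(\cdot,0)>2$ on $\overline\Gamma$. Now \eqref{sup} shows that the conclusion eventually holds at $t_0$, a contradiction. \qed

\medskip
\emph{Proof of Theorem \ref{thm}.} Fix $\kappa$ from Lemma \ref{step}, and let $N,L$ be as in $\mathcal H$. Let $w$ be the transform of type (L), whose large parameter is $N_1=R^2/\delta=\kappa N$. The Fourier representation of the Gaussian gives
$$u_L(Ry,\delta s)=\frac{N_1}{2\pi}\int_\R e^{N_1(\lambda s+\kappa\lambda^2/4)}w(y,\lambda)\,d\tau,\qquad\lambda=1+i\tau,$$
and the formula may be differentiated in $y$. Let $s\le2K+1$. For a large fixed $\tau_0$, the range $|\tau|\ge\tau_0$ contributes $O(e^{-2N})$, because $W$ is bounded. By Lemma \ref{inf} and \eqref{sup}, so does the range $|\tau|\le\tau_0$, in the norm $\|\cdot\|_\Gamma$.

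Thus we can fix a small $\delta>0$ such that $\mathcal H(R,\delta,(2K+1)\delta)$ holds for all large $R$. Take $R=K^j$ and apply Lemma \ref{step} $j$ times. The total time lost is less than $2K\delta$, so $\mathcal H(1,2^{-j}\delta,\delta)$ holds. As $j\to\infty$, its parameters $N$ and $L$ tend to infinity. Therefore $u=0$ for $\hat x\in\Gamma$ and $t<\delta$. \qed

\section{Proof of the Carleman Inequality}

{\bf Step 1. Choice of $\beta$.} We have
$$\mathcal Q(\eta,\beta)=\mathcal Q(\eta,0)+\Re\big(\bar\beta\,l(\eta)\big)+a|\beta|^2,$$
where $l$ is complex affine and $a=\Phi_{\mu\mu}+\Phi_{\tau\tau}$. Take $\beta=l/(2|a|)$ if $a<0$, $\beta=kl$ if $a=0$, and $\beta=k$ if $a>0$, with $k$ large. By compactness of $\Sigma$, this gives an affine function $\beta(\eta)$ satisfying \eqref{adm} on $\Sigma$.

{\bf Step 2. The commutator.} We may assume that $w$ is smooth. Put $v=e^{N\Phi}w$ and $\|v\|_*=\|v\|_2+N^{-1}\|Dv\|_2$. The operators $X_j=N^{-1}\partial_j-\Phi_j$, $1\le j\le n+2$, commute with each other, and $[X_j^*,X_k]=2N^{-1}\Phi_{jk}$ is constant. Define
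$$P_1=X_y\cdot X_y+\kappa\lambda+\kappa'X_\mu,\qquad P_2=X_\mu+iX_\tau,$$
$$P=P_1-2\beta(-X_y)P_2=q(X)+\kappa\lambda .$$
Here $q$ is a polynomial of degree two with constant coefficients. Its partial derivatives $q_j$ satisfy $q_\mu-iq_\tau=\kappa'-4\beta(-X_y)$, and $[\bar\lambda,q(X)]=-N^{-1}(q_\mu-iq_\tau)$. Since $\|Pv\|_2^2\ge([P^*,P]v,v)$, we obtain
\begin{equation}\label{comm}
\begin{split}
N\|Pv\|_2^2+\frac CN\|v\|_2^2\ge{}&2\sum_{j,k}\Phi_{jk}\big(q_k(X)v,q_j(X)v\big)\\
&+2\kappa\Re\big((4\beta(-X_y)-\kappa')v,v\big).
\end{split}
\end{equation}

{\bf Step 3. Freezing the coefficients.} Replace $D\Phi$ and $\lambda$ by their values at $Z_0$, and $(\kappa,\kappa')$ by $(\kappa_0,0)$. This changes the right side of \eqref{comm} by $O(r)\|v\|_*^2$. It changes $P_1v$ and $P_2v$ by $O(r+N^{-1})\|v\|_*$ in $L^2$.

After Fourier transformation, $-X$ becomes a vector $\zeta=(\eta,\zeta_\mu,\zeta_\tau)$ with real part $D\Phi(Z_0)$. The frozen operators have symbols $p_1=\eta\cdot\eta+\kappa_0\lambda_0$ and $p_2=-\zeta_\mu-i\zeta_\tau$. The frozen right side of \eqref{comm} has a symbol $S(\zeta)=O(1+|\zeta|^2)$.

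Where $p_1=p_2=0$, we have $\eta\in\Sigma$ and $(q_j)=-2(\eta,\beta,i\beta)$, so $S=8\mathcal Q(\eta,\beta(\eta))>0$. Also $|p_1|^2+|p_2|^2\ge\frac12|\zeta|^2$ for large $|\zeta|$. Hence there are $k,\epsilon>0$ with
$$S+k(|p_1|^2+|p_2|^2)\ge\epsilon(1+|\zeta|^2).$$
For small $r$ and large $N$, Plancherel's theorem now gives
$$\|v\|_*^2\le C\big(N\|Pv\|_2^2+\|P_1v\|_2^2+\|P_2v\|_2^2\big).$$
Since $X_j=e^{N\Phi}N^{-1}\partial_je^{-N\Phi}$, this implies \eqref{CI}. \qed

\section{Proof of Proposition \ref{weight}}

Rotate the plane so that $\cS_{\pi/2}$ is the positive quadrant. Then $\Phi_A^0=2\sqrt{A\mu y_1y_2}$, and evenness means symmetry in $y_1,y_2$. For $p$ in the quadrant put
$$G(p,\lambda)=\log\frac{p_1p_2}{A\mu}+\frac13\log\Big(1+\frac{3\mu F(\omega)}{|p|^2}\Big),\qquad\omega=\frac\tau\mu,$$
\begin{equation}\label{leg}
\Phi(y,\lambda)=\min\{p\cdot y:\ G(p,\lambda)=0\}.
\end{equation}
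The choice $F\equiv0$ gives $\Phi_A^0$. We define $\Phi_A$ by the choice
\begin{equation}\label{F}
F(\omega)=\tfrac14\big((1+\omega^2)^{3/4}-1\big).
\end{equation}
Below, $\Sigma$ is the set attached to $(p,\lambda)$ with $\kappa=1$.

\begin{Lemma}\label{levi}
Let $G(p,\lambda)=0$. Let $V=(v,\zeta,-i\zeta)\ne0$, with $v\in\C^2$ and $\zeta\in\C$, satisfy $DG\cdot V=0$. Then $J:=D^2G[V]<0$ in each of the following cases:
\begin{itemize}
\item[(1)] $\zeta=0$;
\item[(2)] $\zeta=-2\eta\cdot v$ for some $\eta\in\Sigma$, $F\equiv0$, and $A\le1$;
\item[(3)] $\zeta=-2\eta\cdot v$ for some $\eta\in\Sigma$, $F$ is given by \eqref{F}, and $\mu\le|p|^2/2$.
\end{itemize}
\end{Lemma}

\emph{Proof.} {\bf Step 1. A formula for $J$.} By the scaling $(p,\lambda)\mapsto(lp,l^2\lambda)$ we may take $|p|=1$. Put $\ell_\pm=v_1/p_1\pm v_2/p_2$. Multiplying $V$ by a constant, we may take $\ell_-$ real. With $p^\perp=(-p_2,p_1)$, define real numbers $a_1,a_2,h,k,m_1,m_2$ by
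$$a_1=(p_2^2-p_1^2)\ell_-,\qquad a_2=2p^\perp\cdot v=-2p_1p_2\ell_-,$$
$$h+ik=2p\cdot v=\ell_+-a_1,\qquad m=m_1+im_2=\zeta/\mu .$$
Then $a_1^2+a_2^2=\ell_-^2$. Set
$$\nu=\frac\mu{1+3\mu F},\quad E=\nu F,\quad\alpha_1=\nu(\omega F'-F),\quad\alpha_2=\nu F',\quad g=\nu(1+\omega^2)F'' .$$
Note that $0\le E<\frac13$ and $\nu=(1-3E)\mu$.

The derivative along $V$ of the second term of $G$ is
\begin{equation}\label{d}
d=d_1+id_2=-(\alpha_1+i\alpha_2)m-E(h+ik).
\end{equation}
So $DG\cdot V=0$ reads
\begin{equation}\label{tan}
m=\ell_++d=a_1+h+ik+d .
\end{equation}
The Hessians of the two terms of $G$, evaluated on $V$, are
$$|m|^2-\tfrac12(|\ell_+|^2+\ell_-^2)\quad\hbox{and}\quad g|m|^2-\tfrac E2(h^2+k^2+a_2^2)-3|d|^2-2(hd_1+kd_2).$$
Add them and use \eqref{tan}. With $I=\frac12(a_2^2-h^2-k^2)$, we get
\begin{equation}\label{J}
J=a_1(h+2d_1)-(1+E)I-E(h^2+k^2)+g|m|^2-2|d|^2 .
\end{equation}

In case (1), \eqref{d} and \eqref{tan} give $k=0$, $d=-Eh$ and $a_1=-(1-E)h$. Thus
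$$J=-\tfrac{1+E}2a_2^2-\big(\tfrac12-\tfrac52E+4E^2\big)h^2<0 .$$

In the other cases write $\xi=Xp+Yp^\perp$. Then $X=-\mu\omega/2$ and $X^2+Y^2\le1+\mu$. The relation $\zeta=-2\eta\cdot v$ becomes
\begin{equation}\label{char}
h=Xk-\mu m_1,\qquad-Ya_2=\mu m_2+k+Xh .
\end{equation}

{\bf Step 2. Case (2).} Here $d=0$, $J=\frac12(|m|^2-\ell_-^2)$ and
$$(1+\mu+iX)m=a_1+i(Xa_1-Ya_2).$$
So $\ell_-\ne0$, and we may take $\ell_-=1$. Then $|a_2|=2A\mu\le2\mu$, and
$$(Xa_1-Ya_2)^2-X^2=a_2\big(a_2(Y^2-X^2)-2a_1XY\big)\le|a_2|(1+\mu).$$
Consequently
$$\big((1+\mu)^2+X^2\big)|m|^2\le1+X^2+|a_2|+\mu|a_2|-a_2^2\le1+X^2+2\mu+\tfrac14\mu^2 .$$
Hence $|m|<1$ and $J<0$.

{\bf Step 3. Case (3).} Now $\mu\le\frac12$. Use $a_2^2\ge-2Ya_2k-Y^2k^2$, then \eqref{char} and $m_2=k+d_2$. This gives
$$I\ge(h+\mu m_1)^2-\tfrac12\mu^2m_1^2+\tfrac\mu2(k^2+2kd_2).$$
Since $a_1=m_1-h-d_1$ and $h^2+3hd_1+4d_1^2\ge\frac7{16}h^2$,
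$$a_1(h+2d_1)-2d_1^2\le m_1(h+2d_1)-\tfrac7{16}h^2 .$$
By \eqref{d}, \eqref{char} and $\nu=(1-3E)\mu$,
$$h+2d_1=Eh-\nu\big(\tfrac\omega2k+m_1\big)-2\alpha_1m_1+2\alpha_2(k+d_2).$$
Insert these three relations in \eqref{J}, and put $\mu'=(1+E)\mu$. We obtain $J\le J_1+J_2+J_3$, where
\begin{align*}
J_1&=-(\nu+2\alpha_1-g)m_1^2-\big(\tfrac{\nu\omega}2-2\alpha_2\big)m_1k-\big(\tfrac{\mu'}2+E-g\big)k^2,\\
J_2&=-\big(\tfrac{23}{16}+2E\big)h^2+(E-2\mu')m_1h-\tfrac12\mu\mu'm_1^2,\\
J_3&=2\alpha_2m_1d_2+(2g-\mu')kd_2+(g-2)d_2^2 .
\end{align*}
In terms of $z=(1+\omega^2)^{1/4}\ge1$,
$$\frac E\nu=\frac{z^3-1}4,\quad\frac{\alpha_1}\nu=\frac{z^3}8+\frac14-\frac3{8z},\quad\frac{\alpha_2}\nu=\frac{3\omega}{8z},\quad\frac g\nu=\frac3{16}\Big(z^3+\frac1z\Big).$$

{\bf Estimate of $J_3$.} The imaginary part of \eqref{d} gives
\begin{equation}\label{d2}
\alpha_2m_1=-(1+\alpha_1)d_2-(\alpha_1+E)k .
\end{equation}
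Hence $J_3=-2B_0kd_2-(4+2\alpha_1-g)d_2^2$, with $B_0=\frac{3\nu}{16}(z^3-\frac3z)+\frac{\mu'}2$. Since $\nu\le\mu'$, $\nu z^3=4E+\nu$ and $\mu\le\frac12$,
$$0\le B_0\le\tfrac34E+\tfrac3{32}(1-3E)+\tfrac14(1+E)<\tfrac35 .$$
Also $4+2\alpha_1-g\ge4-\frac38\nu>\frac{18}5$. Maximizing in $d_2$, we find $J_3\le\frac16B_0k^2$.

{\bf Estimate of $J_2$.} Use $\frac{23}{16}+2E\ge\frac{23}{16}(1+E)$ and maximize in $h$. Since $\mu'\le\frac12(1+E)$,
\begin{align*}
J_2&\le\Big(\frac{4E^2}{23(1+E)}+\frac9{46}\mu\mu'-\frac{16}{23}\mu E\Big)m_1^2\\
&\le\Big(\frac E{23}+\frac{9\nu}{92}\Big)m_1^2=\nu\,\frac{z^3+8}{92}\,m_1^2 .
\end{align*}

{\bf Adding $J_1$.} As $\mu'\ge\nu$ and $|\omega|\le z^2$, we arrive at
$$\frac J\nu\le-B_1m_1^2+\tfrac12\big|z^2-\tfrac32z\big|\,|m_1k|-B_2k^2,$$
$$B_1=\frac75+\frac{z^3}{20}-\frac{15}{16z},\qquad B_2=\frac16+\frac{z^3}{32}-\frac3{32z}.$$
We claim that $|z^2-\frac32z|<4\sqrt{B_1B_2}$. For $1\le z\le\frac{15}8$ the left side is at most $\frac{45}{64}$, while $B_1>\frac12$ and $B_2>\frac1{10}$. For $z\ge\frac{15}8$ we have $B_1\ge\frac9{10}+\frac{z^3}{20}$ and $B_2\ge\frac7{60}+\frac{z^3}{32}$. The Cauchy inequality gives $4\sqrt{B_1B_2}\ge\frac54+\frac3{20}z^3$, and
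$$20\Big(\frac54+\frac3{20}z^3-z^2+\frac32z\Big)=(3z+1)\Big(z-\frac72\Big)^2+\frac{z+51}4>0 .$$
This proves the claim. So $J<0$ unless $m_1=k=0$. In that event \eqref{d2} gives $d_2=0$, hence $m=0$, and case (1) applies. \qed

\medskip
\emph{Proof of Proposition \ref{weight}.} For general $p$ write $E=\mu F/(|p|^2+3\mu F)$. We have $p\cdot\nabla_pG=2-2E>1$, and $G\to-\infty$ at the boundary of the quadrant. So $\{G(\cdot,\lambda)=0\}$ is a smooth polar graph, and $p\cdot y\to\infty$ at both of its ends.

At a critical point of $p\cdot y$ on this curve, $y=\sigma\nabla_pG$ with $\sigma>0$. By case (1) of Lemma \ref{levi}, each critical point is a nondegenerate minimum. Hence there is exactly one. By the implicit function theorem $\Phi$ is smooth in $(A,y,\lambda)$, and $\nabla\Phi=p$.

The curve lies radially below the hyperbola $p_1p_2=A\mu$. It moves outward as $A$ grows and leaves every bounded set. Together with the symmetry and scaling of $G$, this gives all the stated properties except admissibility.

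Suppose that $\Phi_A\ge\Phi_1^0$ at a point, and normalize $|p|=1$. Then $y_j=\sigma(p_j^{-1}-2Ep_j)$. Since $p_1p_2\le\frac12$ and $E<\frac13$,
$$y_1y_2=\sigma^2\Big(\frac{1-2E}{p_1p_2}+4E^2p_1p_2\Big)\ge2\sigma^2(1-E)^2=\tfrac12(p\cdot y)^2\ge2\mu y_1y_2 .$$
Thus $\mu\le|p|^2/2$. So case (2) of Lemma \ref{levi} is available in (i), and case (3) in (ii).

Fix $\eta\in\Sigma$. On the two-dimensional complex space of vectors $V=(v,\zeta,-i\zeta)$ with $DG\cdot V=0$, put
$$H(V)=-\sigma D^2G[V],\qquad l(V)=2\eta\cdot v+\zeta .$$
By the lemma, $H$ is positive definite on $\{\zeta=0\}$ and on $\ker l$.

For a real direction $(\dot y,\dot\lambda)$ and a curve $p(t)$ through $p$ with $G(p(t),\lambda+t\dot\lambda)=0$, \eqref{leg} gives $\Phi(y+t\dot y,\lambda+t\dot\lambda)\le p(t)\cdot(y+t\dot y)$. Equality holds at $t=0$, and for all $t$ along the curve of minimizers. Differentiating twice,
$$D^2\Phi[(\dot y,\dot\lambda)]=\min\big\{2v\cdot\dot y-\sigma D^2G[(v,\dot\lambda)]:\ DG\cdot(v,\dot\lambda)=0\big\}.$$
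Apply this to the real and imaginary parts of $(\bar\eta,\bar\beta,-i\bar\beta)$. We get
$$\mathcal Q(\eta,\beta)=\min\{H(V)+\Re l(V):\ \zeta=\bar\beta\}.$$

Choose an $H$-orthogonal basis $V_1,V_2$, with $\zeta=0$ for $V_1$, $\zeta=1$ for $V_2$, and $H(V_1)=1$. Put $a=H(V_2)$ and $l_j=l(V_j)$. Then
$$\mathcal Q(\eta,\beta)=a|\beta|^2+\Re(\bar\beta l_2)-\tfrac14|l_1|^2 .$$
If $a>0$, this is positive for large $\beta$. If $a\le0$, then $V_2\notin\ker l$, so $l_2\ne0$, and
$$|l_2|^2+a|l_1|^2=H(l_2V_1-l_1V_2)>0 .$$
Again $\sup_\beta\mathcal Q>0$. This proves \eqref{adm}. \qed

\section{Proof of Theorem \ref{thm2}}

Put $\Omega_j=\cS_\theta+je_1$. Translate the given sector to $\Omega_3$, extend $b,c$ by zero, and let $\mathcal L=\Delta-b\cdot\nabla-c$. Fix $\alpha\in(2,3)$ with $\alpha\theta<\pi$. For large $R$ define
$$\psi=\tfrac12\cos\big(\tfrac{\alpha\theta}2\big)|x|^\alpha-\Re(x_1+ix_2)^\alpha,\qquad\phi=\psi+R^\alpha e^{-x_1/R},\qquad\sigma=R+|x| .$$
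In $\Omega_1$ we have $\psi\le0$ and $-\partial_1\psi\asymp|x|^{\alpha-1}$. Uniformly in $R$,
$$|\nabla\phi|\asymp\sigma^{\alpha-1},\qquad\Delta\phi\asymp|D^2\phi|\asymp\sigma^{\alpha-2},\qquad|D^3\phi|+|D^4\phi|\le C .$$
Let $s=\frac32\alpha-2$, $\Lambda=R^{s+1}$ and $\gamma=\alpha/(s+1)<1$. For power series $f=\sum\lambda^kf_k(x)$ put
$$\|f\|_\Lambda^2=\sum_k\Lambda^{2k}\|e^{-\psi}f_k\|^2_{L^2(\Omega_1)} .$$

\begin{Lemma}\label{solve}
For all large $\Lambda$ and all $f$ with $\|f\|_\Lambda<\infty$, the equation $(\mathcal L+\lambda)w=f$ in $\Omega_1$ has a power series solution with $\|w\|_\Lambda\le e^{2\Lambda^\gamma}\|f\|_\Lambda$.
\end{Lemma}

\emph{Proof.} Let $N=\lceil R^\alpha\rceil$. Let $\mathcal B$ be the Hilbert space with orthogonal basis $(\lambda^k)_{k\ge0}$ and
$$\|\lambda^k\|^2=\Lambda^{2k}\prod_{j=1}^k\min(1,j/N)\in[e^{-N}\Lambda^{2k},\Lambda^{2k}].$$
Multiplication by $\lambda$ is an operator $B$ on $\mathcal B$ with $\|B\|\le\Lambda$ and $\|[B^*,B]\|\le\Lambda^2/N$. We claim that for $v\in C_0^\infty(\Omega_1;\mathcal B)$,
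\begin{equation}\label{ell}
\big\|e^\phi\big(\sigma^s|v|+\sigma^{\alpha/2-1}|\nabla v|\big)\big\|_2\le C\|e^\phi(\Delta+B^*)v\|_2 .
\end{equation}
Since $\sigma^{\alpha/2-1}$ is large, the errors from a partition of unity at unit scale can be absorbed. So we may assume that $v$ is supported in a unit disc, and treat $\sigma$ as constant.

With $V=e^\phi v$ and $P=e^\phi\Delta e^{-\phi}$,
$$([P^*,P]V,V)=\int8D^2\phi[\nabla V]+\big(8D^2\phi[\nabla\phi]-2\Delta^2\phi\big)|V|^2 .$$
For $\eta\in\C^2$ we have $\big||\eta_1|^2-|\eta_2|^2\big|\le|\eta\cdot\eta|$. Diagonalizing $D^2\phi$ therefore gives $D^2\phi[\eta]\ge\frac12\Delta\phi\,|\eta|^2-|D^2\phi|\,|\eta\cdot\eta|$. So there are fixed $k,\epsilon>0$ such that, for $\eta=\nabla\phi+i\xi$,
$$8D^2\phi[\eta]+k\sigma^{-\alpha}|\eta\cdot\eta|^2\ge2\epsilon\sigma^{\alpha-2}|\eta|^2 .$$
Let $\mathcal E=\|\nabla V\|_2^2+\||\nabla\phi|V\|_2^2$. Freezing the coefficients costs $O(\mathcal E)$. For large $R$, Plancherel's theorem yields
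$$([P^*,P]V,V)+2k\sigma^{-\alpha}\|PV\|_2^2\ge\epsilon\sigma^{\alpha-2}\mathcal E .$$
The operator $B$ commutes with $P$ and $P^*$. Hence the left side is at most
$$C\|(P+B^*)V\|_2^2+C\Lambda^2R^{-\alpha}\|V\|_2^2 .$$
Since $\Lambda^2R^{-\alpha}=R^{2\alpha-2}$, the last term is $O(\mathcal E)$ and is absorbed. This proves \eqref{ell}.

By duality there is a linear map $f\mapsto w$ with $(\Delta+B)w=f$ and
$$\|e^{-\phi}w\|_2\le C\|\sigma^{-s}e^{-\phi}f\|_2 .$$
Interior estimates on discs of radius comparable to $\sigma^{1-\alpha}$ give the same bound for $\sigma^{1-\alpha}e^{-\phi}\nabla w$ on $\Omega_3$. Therefore
$$\|\sigma^{-s}e^{-\phi}(b\cdot\nabla w+cw)\|_2\le CR^{1-\alpha/2}\|\sigma^{-s}e^{-\phi}f\|_2 .$$
A Neumann series now solves $(\mathcal L+B)w=f$ with $\|e^{-\phi}w\|_2\le C\|e^{-\phi}f\|_2$. Passing to the norm $\|\cdot\|_\Lambda$ costs a factor $e^{R^\alpha+N/2}$, and $R^\alpha=\Lambda^\gamma$. \qed

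\medskip
\emph{Proof of Theorem \ref{thm2}.} Choose a real smooth $f(x)$ with $\int f\ne0$, supported in a closed disc in $\Omega_1\setminus\overline{\Omega_2}$. Let $\Lambda_j=2^j\Lambda_0$ with $\Lambda_0$ large, and $n_j=\lceil\Lambda_j^\gamma\rceil$. We construct solutions $w_j$ of $(\mathcal L+\lambda)w_j=f$, starting with $w_0$ from Lemma \ref{solve}.

Given $w_j$, let $p_j$ be its part of degree less than $n_j$, and let $a_j$ be its coefficient of $\lambda^{n_j-1}$. Then $(\mathcal L+\lambda)p_j=f+\lambda^{n_j}a_j$. Solve $(\mathcal L+\lambda)v_j=a_j$ by the lemma with $\Lambda=\Lambda_{j+1}$, and put $w_{j+1}=p_j-\lambda^{n_j}v_j$. Then
$$\|w_{j+1}\|_{\Lambda_{j+1}}\le2^{n_j}\big(1+\Lambda_je^{2\Lambda_{j+1}^\gamma}\big)\|w_j\|_{\Lambda_j},$$
so $\|w_j\|_{\Lambda_j}\le e^{Cn_j}$.

The coefficients $h_k$ with $k<n_j$ do not change after stage $j$. If $n_{j-1}\le k<n_j$, then $n_j\le2k$ and $\Lambda_j\ge k^{1/\gamma}$. Taking real parts, we obtain real functions with
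$$\mathcal Lh_0=f,\qquad\mathcal Lh_{k+1}=-h_k,\qquad\|h_k\|_{L^2(\Omega_1)}\le C^{k+1}k^{-k/\gamma}.$$
The function $h_0$ is not identically zero in $\Omega_3$. Otherwise $\Delta h_0=f$ in $\Omega_1$, and $h_0$ would vanish outside the disc by analyticity. That would force $\int f=0$.

Choose $m$ with $1+1/m<1/\gamma$. Let $g(t)=\exp(-t^{-m})$ for $t>0$ and $g(t)=0$ for $t\le0$. Then $|g^{(k)}|\le C^{k+1}k^{k(1+1/m)}$. Hence
$$u(x,t)=\sum_{k\ge0}g^{(k)}(t)h_k(x)$$
converges in $L^2(\Omega_1)$ and in $H^2_{\rm loc}$, uniformly in $t$, and so does its time derivative. It vanishes for $t\le0$ and solves $\partial_tu+\mathcal Lu=0$ in $\Omega_2\times\R$. By interior estimates it is bounded in $\Omega_3\times\R$.

Its Laplace transform in time is $\hat g(\lambda)\sum\lambda^kh_k$, so $u\not\equiv0$ in $\Omega_3\times\R$. Translate time so that the support of $u|_{\Omega_3\times\R}$ begins at $t=0$. This is the required solution. \qed

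\section{Conclusion}

For every equation \eqref{eq} in the plane with bounded time-independent coefficients, (BU) holds in $\cS_\theta$ when $\theta>\pi/2$ and fails when $\theta<\pi/2$.

The right angle appears twice in the uniqueness proof. The weights $\Phi_A$ live on a quadrant, and they improve Gaussian decay to decay with an arbitrarily large constant. Then a harmonic function of degree $\pi/\theta_1<2$ carries this decay inward. Analyticity in time is used only in \eqref{err}, to show that the coefficients hardly couple distant frequencies.

We make no claim for $\theta=\pi/2$, for coefficients that are merely bounded in time, or for coefficients without symmetry in circular cones of dimension $n\ge3$.

\end{document}
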